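\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\pair}[1]{\langle #1\rangle}
\DeclareMathOperator{\itn}{it}
\DeclareMathOperator{\Fix}{Fix}

\title{Optimal rates of metastability for viscosity approximation methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kohlenbach and Pinto transformed rates of metastability for Browder sequences and Halpern iterations in hyperbolic spaces into rates for their viscosity versions. We study the cost of this passage, measured by how often a rate iterates its counterfunction. Under their hypotheses we give a new transformation. For inputs with polynomially many fluctuations, and for strict contractions or Rakotch maps of power type, it lowers the logarithm of this number to its optimal order, and for strict contractions to its exact asymptotic value. For a single nonexpansive mapping in a Hilbert space and an $r$-contraction, their bound is superpolynomial in $1/\eps$. We show that the true order is $\eps^{-\pi/\arccos r}$ for both schemes. In CAT(0) spaces we also obtain a polynomial bound.
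\end{abstract}

\section{Introduction}

This paper concerns the quantitative behaviour of viscosity approximation methods on a bounded convex subset $C$ of a hyperbolic space. Let $(S_n)$ be nonexpansive selfmaps of $C$ and $(\alpha_n)\subset[0,1]$. For an anchor $u\in C$, the implicit scheme of Browder \cite{Browder} and the explicit scheme of Halpern \cite{Halpern} are
\begin{gather}
y_n(u)=(1-\alpha_n)S_n(y_n(u))\oplus\alpha_nu,\tag{B}\\
y_0(u)=u,\qquad y_{n+1}(u)=(1-\alpha_n)S_n(y_n(u))\oplus\alpha_nu.\tag{H}
\end{gather}
Moudafi \cite{Moudafi} let the anchor depend on the current point through a contraction $\phi:C\to C$. This leads to the viscosity versions
\begin{gather}
x_n=(1-\alpha_n)S_n(x_n)\oplus\alpha_n\phi(x_n),\tag{vB}\\
x_0\in C,\qquad x_{n+1}=(1-\alpha_n)S_n(x_n)\oplus\alpha_n\phi(x_n).\tag{vH}
\end{gather}
Xu \cite{Xu} proved their convergence for a single mapping in uniformly smooth Banach spaces. Suzuki \cite{Suzuki} showed that convergence of the anchored scheme for all anchors implies convergence of the viscosity scheme, even when $\phi$ is only a Meir-Keeler contraction.

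Such sequences need not have computable rates of convergence \cite{Neumann}. One asks instead for a rate of metastability \cite{Tao}: given $\eps>0$ and a counterfunction $f:\N\to\N$, a bound on some $n$ such that $d(x_i,x_j)\le\eps$ for all $i,j\in[n,f(n)]$. The main results of Kohlenbach and Pinto \cite[Theorems 3.6 and 3.11]{KP} turn a uniform rate of this kind for (B) or (H) into one for (vB) or (vH), for every Rakotch map $\phi$. For Hilbert spaces, K\"ornlein \cite{Koernlein} had obtained rates by a direct analysis with a similar nested recursion. The method of \cite{KP} remains in use for viscosity schemes, see \cite{Sipos,FL}.

The size of these rates is governed by the number $N(\eps)$ of times that $f$ is iterated (Definition \ref{def:it}). Our aim is to find the smallest possible $N(\eps)$.

In Section 3 we give a new transformation under the hypotheses of \cite{KP} (Theorem \ref{thm:main}), and we prove a lower bound for all transformations (Theorem \ref{thm:tree}). Suppose that the anchored sequences have at most a constant times $\eta^{-q}$ fluctuations of size $\eta$, where $q\ge1$. The results for $\ln N(\eps)$ are then as follows.
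\[
\begin{array}{l|c|c}
\phi&\text{bound from \cite{KP}}&\text{optimal value}\\ \hline
r\text{-contraction}&\sim\dfrac{q\ln^2(1/\eps)}{\ln(1/r)}&\sim\dfrac{q\ln^2(1/\eps)}{2\ln(1/r)}\rule[-4mm]{0pt}{11mm}\\
\text{Rakotch modulus}\asymp t^s&\asymp\eps^{-s(s+1)}\ln^2(1/\eps)&\asymp\eps^{-s}\ln(1/\eps)
\end{array}
\]
The middle column refers to (vB); the bound of \cite{KP} for (vH) is larger. The last column holds for both schemes.

In Section 4 we consider the classical case $S_n\equiv T$. In Hilbert spaces the first row, with $q=2$, is far from the truth. For an $r$-contraction, $\alpha_n=1/(n+1)$ and $\operatorname{diam}C\le b$, we prove for both schemes that
\[
\left\lfloor\Big(\frac{b}{6\eps}\Big)^{p}\right\rfloor\le N(\eps)\le\Big(\frac{21\,b}{(1-r)\eps}\Big)^{p},\qquad p=\frac{\pi}{\arccos r}
\]
(Theorem \ref{thm:sharp}). The upper bound avoids the Picard iteration underlying \cite{KP,Koernlein}. It comes from testing the variational inequalities of the scheme against a fractional difference of order $2/p$. In CAT(0) spaces we prove a polynomial bound with a larger exponent. We do not determine the optimal exponent there.

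\section{Preliminaries}

\subsection{Spaces and maps}

A hyperbolic space \cite{Koh05} is a metric space with an operation $x\oplus_\lambda y=(1-\lambda)x\oplus\lambda y$, $\lambda\in[0,1]$, such that
\begin{enumerate}
\item[(W1)] $d(z,x\oplus_\lambda y)\le(1-\lambda)d(z,x)+\lambda d(z,y)$,
\item[(W2)] $d(x\oplus_\lambda y,x\oplus_\mu y)=|\lambda-\mu|\,d(x,y)$,
\item[(W3)] $x\oplus_\lambda y=y\oplus_{1-\lambda}x$,
\item[(W4)] $d(x\oplus_\lambda z,y\oplus_\lambda w)\le(1-\lambda)d(x,y)+\lambda d(z,w)$.
\end{enumerate}
The product of two hyperbolic spaces, with the maximum metric and the componentwise operation, is again hyperbolic. CAT(0) spaces, which include Hilbert spaces and metric trees, are hyperbolic and satisfy (see \cite{BH,BN})
\begin{gather}
d(x\oplus_\lambda y,z)^2\le(1-\lambda)d(x,z)^2+\lambda d(y,z)^2-\lambda(1-\lambda)d(x,y)^2,\tag{CN}\\
d(u,y)^2-d(u,x)^2\le d(u',y)^2-d(u',x)^2+2d(u,u')d(x,y).\tag{Q}
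\end{gather}

Throughout, $C$ is nonempty and convex with $\operatorname{diam}C\le b$. The map $\phi:C\to C$ is a Rakotch map \cite{Rakotch}: it has a \emph{Rakotch modulus} $\delta:(0,\infty)\to(0,1]$, meaning that
\[
d(x,y)\ge t\ \Longrightarrow\ d(\phi x,\phi y)\le(1-\delta(t))d(x,y).
\]
Every Meir-Keeler contraction of $C$ has one \cite[Lemma 2.2]{KP}. An $r$-contraction has the constant modulus $\delta=1-r$. A \emph{modulus of continuity} of $\phi$ is a nondecreasing $\omega$ with $d(\phi x,\phi y)\le\omega(d(x,y))$.

For (B) and (vB) we assume that $\alpha_n>0$ and that the implicit equations have solutions. The solutions are unique, and by Rakotch's theorem they exist when $C$ is complete.

\subsection{Quantitative notions}

A \emph{counterfunction} is a nondecreasing $f:\N\to\N$ with $f(n)\ge n$. This is no restriction, since any $f$ can be replaced by $n\mapsto\max\{n,f(0),\dots,f(n)\}$. A \emph{rate of metastability} for $(x_n)$ is a function $\theta(\eps,f,N)$, nondecreasing in $N$, such that for all $\eps>0$, all counterfunctions $f$ and all $N\in\N$,
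\[
\exists n\in[N,\theta(\eps,f,N)]\ \forall i,j\in[n,f(n)]\ \big(d(x_i,x_j)\le\eps\big).
\]
A sequence has $K$ \emph{$\eps$-fluctuations} if there are $i_1<j_1\le i_2<j_2\le\dots\le i_K<j_K$ with $d(x_{i_l},x_{j_l})>\eps$ for all $l$. The following notion is a variant of the number of mind changes studied by Kohlenbach and Safarik \cite{KS}.

\begin{definition}\label{def:it}
The iteration number $\itn_\eps(\mathcal S)$ of a class $\mathcal S$ of sequences is the least $K$ for which there is a counterfunction $h$ such that
\[
(f,N)\mapsto(h\circ f)^{(K)}(h(N))
\]
is, at accuracy $\eps$, a rate of metastability for all members of $\mathcal S$.
\end{definition}

\begin{lemma}\label{lem:it}
\begin{enumerate}
\item[(i)] If a sequence has at most $K$ $\eps$-fluctuations, then $f^{(K)}(N)$ is a rate of metastability for it at accuracy $\eps$.
\item[(ii)] Suppose that for every counterfunction $h$, some member of $\mathcal S$ has $K$ $\eps$-fluctuations with $i_1\ge h(0)$ and $i_{l+1}\ge h(j_l)$. Then $\itn_\eps(\mathcal S)\ge K$.
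\end{enumerate}
\end{lemma}

\begin{proof}
(i) One of the intervals $[f^{(k)}(N),f^{(k+1)}(N)]$, $0\le k\le K$, contains no fluctuation.

(ii) Given $h$, take such a member and put $i_0=-1$. Let $f(n)=j_l$ for $i_{l-1}<n\le i_l$, and $f(n)=\max\{n,j_K\}$ for $n>i_K$. Then $(h\circ f)^{(K-1)}(h(0))\le i_K$. But for every $n\le i_K$ the interval $[n,f(n)]$ contains a fluctuation.
\end{proof}

\subsection{A recursive inequality}

For (H) and (vH) we assume, as in \cite{KP}, that $\sum\alpha_n=\infty$ with a nondecreasing rate of divergence $A$, so $\sum_{k\le A(L)}\alpha_k\ge L$ for all $L\in\N$. For real $L\ge0$ put
\[
\tau(L,j)=A(j+\lceil L\rceil)+1.
\]
As $\alpha_k\le1$, we have $\tau(L,j)\ge j$, and $\sum_{k=j}^{n-1}\alpha_k\ge L$ for $n\ge\tau(L,j)$. We need the following standard estimate.

\begin{lemma}\label{lem:rec}
Let $0<\delta\le1$, $c\ge0$, $a_j\ge0$ and $n\ge\tau(L,j)$. If $a_{k+1}\le(1-\delta\alpha_k)a_k+\delta\alpha_kc$ for $j\le k<n$, then $a_n\le c+a_je^{-\delta L}$.
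\end{lemma}

\begin{proof}
Iterate $a_{k+1}-c\le(1-\delta\alpha_k)(a_k-c)$ and use $1-x\le e^{-x}$.
\end{proof}

\section{Viscosity approximation in hyperbolic spaces}

\subsection{Stability conditions}

We treat the pairs (B), (vB) and (H), (vH) together. Define
\[
\sigma(\eta,j)=j\ \text{ for (B)},\qquad\sigma(\eta,j)=\tau\big(\max\{0,\ln(b/\eta)\},j\big)\ \text{ for (H)}.
\]
The next lemma is the comparison on which Suzuki's argument rests.

\begin{lemma}\label{lem:compare}
Let $u\in C$ and $n\ge\sigma(\eta,j)$. If $d(\phi x_k,u)\le\rho$ for all $k\in[j,n]$, then $d(x_n,y_n(u))\le\rho+\eta$.
\end{lemma}

\begin{proof}
Put $a_k=d(x_k,y_k(u))$. For (B), (W4) gives $a_n\le(1-\alpha_n)a_n+\alpha_n\rho$, so $a_n\le\rho$. For (H) it gives $a_{k+1}\le(1-\alpha_k)a_k+\alpha_k\rho$ for $j\le k<n$, and Lemma \ref{lem:rec} applies.
\end{proof}

\subsection{The transformation}

As in \cite{KP}, we apply the given rate to successive anchors $\phi(z_m)$. The proof in \cite{KP} makes $d(z_{m+1},z_m)$ small. We instead confine the viscosity sequence itself to shrinking balls on nested intervals. This allows each level to use its own accuracy, and it needs information on $\phi$ only at scales down to about $\eps$.

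\begin{theorem}\label{thm:main}
Let $\theta$ be a common rate of metastability for the sequences $(y_n(u))$, $u\in C$, and let $\omega$ be a modulus of continuity of $\phi$. Let $R_0\ge b$, and let $R_m,\eta_m>0$ satisfy
\[
R_m\ge\omega(R_{m-1})+2\eta_m\qquad(1\le m\le M).
\]
For a counterfunction $f$ define $G_{M+1}(j)=j$ and
\[
G_m(j)=G_{m+1}\Big(\theta\big(\eta_m,\ f\circ G_{m+1},\ \sigma(\eta_m,j)\big)\Big)\qquad(m=M,\dots,1).
\]
Then
\[
\forall N\ \exists n\in[N,G_1(N)]\ \exists z\in C\ \forall i\in[n,f(n)]\ \big(d(x_i,z)\le R_M\big).
\]
In particular, $G_1(N)$ is a rate of metastability for $(x_n)$ at every accuracy $\eps\ge2R_M$.
\end{theorem}

\begin{proof}
Each $G_m$ is a counterfunction. We construct $N=n_0\le n_1\le\dots\le n_M$ and $z_0,\dots,z_M\in C$ such that $G_{m+1}(n_m)\le G_1(N)$ and
\[
d(x_i,z_m)\le R_m\quad\text{for all }i\in I_m:=[n_m,f(G_{m+1}(n_m))].
\]
The case $m=M$ is the assertion. For $m=0$ any $z_0\in C$ will do.

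Suppose that $n_{m-1}$ and $z_{m-1}$ have been chosen. Put $u=\phi(z_{m-1})$ and $j=\sigma(\eta_m,n_{m-1})$. Choose $n_m\in[j,\theta(\eta_m,f\circ G_{m+1},j)]$ such that $\{y_i(u):i\in I_m\}$ has diameter at most $\eta_m$, and put $z_m=y_{n_m}(u)$. By monotonicity $G_{m+1}(n_m)\le G_m(n_{m-1})$, so $I_m\subseteq I_{m-1}$.

Let $i\in I_m$. Then $[n_{m-1},i]\subseteq I_{m-1}$, so $d(\phi x_k,u)\le\omega(R_{m-1})$ for all $k\in[n_{m-1},i]$. By Lemma \ref{lem:compare},
\[
d(x_i,z_m)\le d(x_i,y_i(u))+\eta_m\le\omega(R_{m-1})+2\eta_m\le R_m.\qedhere
\]
\end{proof}

\begin{remark}
The theorems of \cite{KP} also state that $z$ is almost fixed by some $y_k\circ\phi$, which identifies the limit. To recover this, apply Theorem \ref{thm:main} to $f\circ\sigma(\eta,\cdot)$ and put $k=\sigma(\eta,n)$. Lemma \ref{lem:compare} then gives $d(z,y_k(\phi z))\le2R_M+\eta$.
\end{remark}

\begin{corollary}
Let $\delta$ be a Rakotch modulus of $\phi$, let $0<\eps\le b$ and $\bar\delta=\min\{\frac12,\delta(\eps/4)\}$. Theorem \ref{thm:main} gives a rate at accuracy $\eps$ with
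\[
R_m=b(1-\bar\delta/2)^m,\qquad\eta_m=\frac{\bar\delta R_{m-1}}4,\qquad M\le\Big\lceil\frac2{\bar\delta}\ln\frac{2b}\eps\Big\rceil.
\]
\end{corollary}

\begin{proof}
Take $\omega(t)=\max\{\eps/4,(1-\bar\delta)t\}$ and the least $M$ with $R_M\le\eps/2$. For $m\le M$ we have $\omega(R_{m-1})=(1-\bar\delta)R_{m-1}$.
\end{proof}

For comparison, the number of levels in \cite[Theorem 3.6]{KP} depends on the twice applied modulus $\delta(\eps\delta(\eps/2)/4)$.

\begin{corollary}\label{cor:product}
Consider a class of data $(C,(S_n),\phi,(\alpha_n))$ with common $b$ and $\omega$ (and $A$ for {\rm(H)}). Let $\mathcal Y$ be the class of its anchored sequences and $\mathcal X$ that of its viscosity sequences. If $R_m,\eta_m$ are as in Theorem \ref{thm:main} and $2R_M\le\eps$, then
\[
1+\itn_\eps(\mathcal X)\le\prod_{m=1}^M\big(1+\itn_{\eta_m}(\mathcal Y)\big).
\]
\end{corollary}

\begin{proof}
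Let $K_m=\itn_{\eta_m}(\mathcal Y)$, witnessed by $h_m$. Then
\[
G_m=G_{m+1}\circ(h_m\circ f\circ G_{m+1})^{(K_m)}\circ h_m\circ\sigma(\eta_m,\cdot).
\]
So the number $c_m$ of occurrences of $f$ in $G_m$ satisfies $c_m+1=(K_m+1)(c_{m+1}+1)$, with $c_{M+1}=0$. The finitely many compositions standing before, between and after these occurrences do not depend on $f$. Take their maximum as $h$.
\end{proof}

\subsection{Optimality}

We now show that the product in Corollary \ref{cor:product} cannot be avoided. Fix $\alpha_n=1/(n+1)$ and one of the two schemes. Let $\omega:[0,\infty)\to[0,\infty)$ be concave and strictly increasing, with $\omega(0)=0$ and $\omega(t)<t$ for $t>0$. Then $\omega$ is continuous and subadditive, and $1-\omega(t)/t$ is a Rakotch modulus for any map with modulus of continuity $\omega$. Put
\[
\rho_m=\omega^{(m)}(b),\qquad\ell_m=\rho_m-\rho_{m+1}.
\]
Since $t-\omega(t)$ is nondecreasing, $(\ell_m)$ is nonincreasing.

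For a function $K$, let $\mathcal X(\omega,K)$ be the class of viscosity sequences whose data satisfy the following: $\operatorname{diam}C\le b$, $\phi$ has modulus of continuity $\omega$, and every $(y_n(u))$ has at most $K(\eta)$ $\eta$-fluctuations for every $\eta\in(0,b)$.

\begin{theorem}\label{thm:tree}
Let $k_0,\dots,k_{M-1}$ be positive integers such that
\begin{equation}\label{eq:K}
K(\eta)\ge\frac{4b}\eta+\sum_{m<M,\ \ell_m>\eta/2}(k_m-1)\qquad(0<\eta<b).
\end{equation}
Then $1+\itn_\eps(\mathcal X(\omega,K))\ge\prod_{m<M}k_m$ for every $\eps<\rho_{M-1}$.
\end{theorem}

\begin{proof}
\emph{The data.} Order the set of words $W=\prod_{m<M}\{1,\dots,k_m\}$ lexicographically. Put $\rho(w,w)=0$, and $\rho(v,w)=\rho_m$ if $v\ne w$ have a longest common prefix of length $m$. In $W\times[0,b]$ identify $(v,t)$ with $(w,t)$ whenever $t\ge\rho(v,w)$. This gives a finite metric tree $\mathcal T$ of diameter at most $b$, with
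\[
d((v,t),(w,t'))=\max\{t,t',\rho(v,w)\}-\tfrac12(t+t').
\]
We call $t$ the height of $(v,t)$. Let $\mathcal T'$ be the tree obtained in the same way from $\rho'=\omega\circ\rho$. Define
\begin{align*}
\psi&:\mathcal T\to\mathcal T',&\psi(v,t)&=(v,\omega(t)),\\
Q_w&:\mathcal T'\to\mathcal T,&Q_w(v,t)&=(w,\max\{t,\rho'(v,w)\}).
\end{align*}
The map $\psi$ has modulus of continuity $\omega$. Indeed, for $\mu=\max\{t,t',\rho(v,w)\}$,
\[
\omega(\mu)-\tfrac12(\omega(t)+\omega(t'))\le\tfrac12(\omega(\mu-t)+\omega(\mu-t'))\le\omega\big(\mu-\tfrac12(t+t')\big).
\]
The map $Q_w$ is nonexpansive. It is the nearest point projection of $\mathcal T'$ onto the segment $\{w\}\times[0,b]$, followed by an isometric embedding into $\mathcal T$.

Let $C=\mathcal T'\times\mathcal T$ with the maximum metric, and fix $o\in\mathcal T$. For a nondecreasing sequence $(w_n)$ in $W$, to be chosen later, put
\[
S_n(a,c)=(a,Q_{w_n}a),\qquad\phi(a,c)=(\psi c,o).
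\]
The $S_n$ are nonexpansive and $\phi$ has modulus of continuity $\omega$.

\emph{The anchored sequences.} For $u=(a,c)$, scheme (B) gives
\[
y_n(u)=\big(a,\ (1-\alpha_n)Q_{w_n}a\oplus\alpha_nc\big).
\]
Scheme (H) gives the same sequence with its first term repeated. So it suffices to bound the $\eta$-fluctuations of this sequence.

Write $a=(v,t)$. Let $m_0$ be the number of $m<M$ with $\ell_m>\eta/2$, and partition $W$ into intervals as follows. The central block consists of the words that share their first $m_0$ letters with $v$. For each $m<m_0$ there are $k_m-1$ further blocks. Each consists of the words that share their first $m$ letters with $v$ and continue with one given letter different from that of $v$. On such a block $Q_wa$ is constant: its height is at least $\rho_{m+1}$ and does not depend on $w$, and the words of the block are at $\rho$-distance at most $\rho_{m+1}$ from each other. Since $(w_n)$ is monotone, at most $\sum_{m<m_0}(k_m-1)$ fluctuations have their ends in different blocks.

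Put $P_w=(v,\max\{t,\rho(v,w)\})\in\mathcal T$. As $w$ increases, the height of $P_w$ first decreases and then increases, so the path $w\mapsto P_w$ has length at most $b$. If $\rho(v,w)=\rho_m$, then $d(Q_wa,P_w)\le\ell_m/2$, and $Q_va=P_v$. Hence $d(Q_wa,P_w)\le\eta/4$ on the central block. By (W2) and (W4), a fluctuation $(i,j)$ inside any one block therefore satisfies
\[
\eta<\eta/2+d(P_{w_i},P_{w_j})+b(\alpha_i-\alpha_j).
\]
Summed over all these fluctuations, the last two terms contribute at most $2b$. So there are at most $4b/\eta$ of them, and \eqref{eq:K} shows that $(x_n)\in\mathcal X(\omega,K)$.

\emph{The viscosity sequence.} Put $e_w=((w,0),(w,0))\in C$. Distinct points $e_w$ are at distance at least $\rho_{M-1}$. Suppose that $w_n=w$ for all large $n$. Then $y_n(\phi e_w)\to e_w$ by the formula above. By Lemma \ref{lem:compare}, $L=\limsup d(x_n,e_w)$ satisfies $L\le\omega(L+\eta)+\eta$ for every $\eta>0$. Thus $L\le\omega(L)$, and so $x_n\to e_w$.

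The points $x_0,\dots,x_n$ depend only on $w_0,\dots,w_n$. Given a counterfunction $h$, we can therefore run through the words in order as follows. Keep $w_n=w$ until an index $j$ and an index $i\ge h(j)$ have been reached at which the sequence is closer to $e_w$ than $(\rho_{M-1}-\eps)/2$. Then pass to the next word. This produces $|W|-1$ $\eps$-fluctuations spaced as in Lemma \ref{lem:it}(ii).
\end{proof}

\begin{corollary}\label{cor:asymp}
Let $K(\eta)=5(b/\eta)^q$ with $q\ge1$, and $N(\eps)=\itn_\eps(\mathcal X(\omega,K))$. For both schemes the following hold as $\eps\to0$.
\begin{enumerate}
\item[(i)] If $\omega(t)=rt$ with $0<r<1$, then $\displaystyle\ln N(\eps)\sim\frac{q\ln^2(1/\eps)}{2\ln(1/r)}$.
\item[(ii)] If $\omega(t)=t(1+t^s)^{-1/s}$ with $s>0$, then $\ln N(\eps)\asymp\eps^{-s}\ln(1/\eps)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For the upper bounds we use Lemma \ref{lem:it}(i) and Corollary \ref{cor:product}, with the least $M$ such that $2R_M\le\eps$. For the lower bounds we use Theorem \ref{thm:tree}, with the largest $M$ such that $\eps<\rho_{M-1}$.

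(i) Fix $\lambda\in(r,1)$, and take $R_m=b\lambda^m$ and $\eta_m=(\lambda-r)R_{m-1}/2$. Then $M=\ln(1/\eps)/\ln(1/\lambda)+O(1)$ and $\ln N(\eps)\le\frac q2M^2\ln(1/\lambda)+O(M)$. Now let $\lambda\downarrow r$.

Conversely, $\ell_m=b(1-r)r^m$. For $k_m=\lceil cr^{-qm}\rceil$ the sum in \eqref{eq:K} is at most $c(2b/\eta)^q/(1-r^q)$. So \eqref{eq:K} holds for a small constant $c>0$. Here $M=\ln(1/\eps)/\ln(1/r)+O(1)$, and $\ln\prod k_m=\frac q2M^2\ln(1/r)+O(M)$.

(ii) We have $\omega(t)^{-s}=t^{-s}+1$. Take $R_m=(b^{-s}+m/2)^{-1/s}$, so that $\omega(R_{m-1})=R_{m+1}$, and $\eta_m=(R_m-R_{m+1})/2\asymp m^{-1-1/s}$. Then $M\asymp\eps^{-s}$ and $\ln N(\eps)=O(M\ln M)$.

Conversely, $\rho_m=(b^{-s}+m)^{-1/s}$ and $\ell_m\asymp(m+1)^{-1-1/s}$. For $k_m=\lceil c(m+1)^{1/s}\rceil$ the sum in \eqref{eq:K} is $O(c/\eta)$, so \eqref{eq:K} holds for small $c$. Again $M\asymp\eps^{-s}$, and $\ln\prod k_m\asymp M\ln M$.
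\end{proof}

For the same input, the rate in \cite[Theorem 3.6]{KP} iterates $f$ about $K(\eps_0)^{M+1}$ times, where
\[
\tilde\eps=\frac{\eps\delta(\eps/2)}4,\qquad\eps_0=\frac{\tilde\eps\delta(\tilde\eps)}2,\qquad M=\Big\lceil\log_{1-\delta(\tilde\eps)}\frac{\tilde\eps}{2b}\Big\rceil.
\]
In case (i) one has $\delta=1-r$, and in case (ii) $\delta(t)\asymp t^s$ near $0$. This gives the middle column of the table in the introduction.

\section{A single nonexpansive mapping}

In this section $C$ is a closed convex subset of a complete CAT(0) space and $S_n\equiv T$. Completeness is no restriction, since $T$ and $\phi$ extend to the completion. For $t\in(0,1]$ define $J_tu$ and $z_t$ by
\[
J_tu=(1-t)T(J_tu)\oplus tu,\qquad z_t=J_t(\phi z_t).
\]
Thus (vB) is the sequence $(z_{\alpha_n})$. By (W4) each $J_t$ is nonexpansive, and $d(J_tu,TJ_tu)\le tb$.

\subsection{Variational inequalities}

Put
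\[
[u;a,x]=d(u,x)^2-d(u,a)^2-d(a,x)^2.
\]
In a Hilbert space this is $2\pair{a-u,x-a}$. The case $u=u'$ of part (ii) below goes back to Halpern \cite{Halpern}, and to Kirk \cite{Kirk} in CAT(0) spaces. It yields the bounds for (B) in \cite{Koh11,KL}.

\begin{lemma}\label{lem:vi}
Let $a=J_tu$.
\begin{enumerate}
\item[(i)] For all $x\in C$, $[u;a,x]\ge-2b\,d(x,Tx)/t$.
\item[(ii)] Let $c=J_su'$ with $s<t$. If $d(u,u')\le d(a,c)$, then $[u;a,c]\ge0$. If $s\le t/2$, then $[u;a,c]\ge-\frac12d(u,u')^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $t(1-t)d(Ta,u)^2=(1-t)d(Ta,a)^2+t\,d(u,a)^2$. So (CN) gives
\begin{equation}\label{eq:cn}
(1-t)[Ta;a,x]+t[u;a,x]\ge0\qquad(x\in C).
\end{equation}
By (Q), for arbitrary points,
\begin{equation}\label{eq:sym}
[u;a,c]+[u';c,a]\le2d(a,c)\big(d(u,u')-d(a,c)\big).
\end{equation}
In particular $[Ta;a,x]+[Tx;x,a]\le0$. The triangle inequality gives $[Tx;x,a]\ge-2b\,d(x,Tx)$, and (i) follows from \eqref{eq:cn}.

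For (ii), multiply \eqref{eq:cn} with $x=c$ by $1-s$. Multiply the corresponding inequality for $c$, with $x=a$, by $1-t$. Adding them and using $[Ta;a,c]+[Tc;c,a]\le0$, we get $t(1-s)[u;a,c]+s(1-t)[u';c,a]\ge0$. With \eqref{eq:sym} this yields
\[
(t-s)[u;a,c]\ge-2s(1-t)\,d(a,c)\big(d(u,u')-d(a,c)\big).
\]
Both claims follow, the second because $2x(y-x)\le y^2/2$.
\end{proof}

Since $\phi$ is nonexpansive, (ii) shows that for $s\le t$
\begin{equation}\label{eq:E}
[\phi z_t;z_t,z_s]\ge0,\qquad E(t,s):=d(\phi z_t,z_s)^2-d(\phi z_t,z_t)^2\ge d(z_t,z_s)^2.
\end{equation}
Our rates depend on finding a step at which $E$ is small. If $\phi$ is constant, the values $E(t_k,t_{k+1})$ telescope. The next two subsections provide substitutes for this.

\subsection{Hilbert spaces}

For $r\in[0,1)$ put
\[
p=\frac\pi{\arccos r},\qquad\gamma=\frac2p\in(0,1],\qquad\text{so that }r=\cos\frac{\gamma\pi}2.
\]
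We use two facts about the binomial series, for $0\le a\le1$. First, if $a>0$ and $|\zeta|\le1$, then $(1-\zeta)^a=1-\sum_{k\ge1}w_k\zeta^k$ with $w_k\ge0$, $w_1=a$ and $\sum w_k=1$. Second, for $n\ge1$ the coefficient of $\zeta^n$ in $(1-\zeta)^{-1-a}$ is
\begin{equation}\label{eq:binom}
\prod_{j=1}^n\Big(1+\frac aj\Big)\le(1+a)\exp\Big(a\sum_{j=2}^n\frac1j\Big)\le2n^a.
\end{equation}

The following proof exploits, in a discrete form, the fact that the power of order $\gamma$ of an accretive operator is sectorial of angle $\gamma\pi/2$ (Kato \cite{Kato}). Exponents determined by an angle also occur in the theory of triangular truncation \cite{GK}, which suggested the result.

\begin{proposition}\label{prop:hilbert}
Let $C$ lie in a Hilbert space. Suppose that $\nu\ge0$ and
\[
\|\phi x-\phi y\|^2\le r^2(\|x-y\|^2+\nu)\qquad(x,y\in C).
\]
Then for $n\ge1$ and $1\ge t_0\ge t_1\ge\dots\ge t_n>0$,
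\[
\sum_{j<n}E(t_j,t_{j+1})\le\frac{2\pi}{1-r}\big(2b^2n^{1-\gamma}+n\nu\big).
\]
\end{proposition}

\begin{proof}
Write $z_j=z_{t_j}$ and $u_j=\phi z_j$, and extend both sequences with period $n+1$. With the coefficients $w_k$ for $a=\gamma$, define
\[
(Dz)_j=\sum_{k\ge1}w_k(z_j-z_{j+k}),\qquad\Sigma=\sum_{j=0}^n\pair{z_j-u_j,(Dz)_j}.
\]

\emph{An upper bound for $\Sigma$.} Let $\beta_{j,l}=\pair{z_j-u_j,z_l-z_j}$. Then $\beta_{j,l}\ge-b^2$ always, and $\beta_{j,l}\ge0$ for $0\le j\le l\le n$ by \eqref{eq:E}. Hence
\[
\Sigma=-\sum_{j=0}^n\sum_{k\ge1}w_k\beta_{j,j+k}\le-\gamma\sum_{j<n}\beta_{j,j+1}+b^2\sum_{m=0}^n\sum_{k>m}w_k.
\]
The tail $\sum_{k>m}w_k$ is the coefficient of $\zeta^m$ in $(1-\zeta)^{\gamma-1}$. So the double sum is the coefficient of $\zeta^n$ in $(1-\zeta)^{\gamma-2}$, and \eqref{eq:binom} gives
\begin{equation}\label{eq:upper}
\Sigma\le-\gamma\sum_{j<n}\beta_{j,j+1}+2b^2n^{1-\gamma}.
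\end{equation}

\emph{A lower bound for $\Sigma$.} Complexify the space and put
\[
\hat z(\xi)=(n+1)^{-1/2}\sum_{j=0}^ne^{-\ii j\xi}z_j,\qquad\xi\in(-\pi,\pi]\cap\tfrac{2\pi}{n+1}\mathbb Z.
\]
Then $\widehat{Dz}(\xi)=(1-e^{\ii\xi})^\gamma\hat z(\xi)$. The multiplier has modulus $\Lambda(\xi)=|1-e^{\ii\xi}|^\gamma$ and real part $\Lambda(\xi)\cos(\gamma(\pi-|\xi|)/2)$. Put $\|z\|_\Lambda^2=\sum_\xi\Lambda(\xi)\|\hat z(\xi)\|^2$.

We first bound $\|u\|_\Lambda$. With the coefficients $w_k'$ for $a=\gamma/2$,
\[
\Lambda(\xi)=2^{\gamma/2}(1-\cos\xi)^{\gamma/2}=2^{\gamma/2}\sum_{k\ge1}w_k'(1-\cos^k\xi).
\]
Each $\cos^k\xi$ is a convex combination of the functions $\cos l\xi$, $0\le l\le k$, and $1-\cos l\xi=\frac12|1-e^{\ii l\xi}|^2$. Hence $\Lambda(\xi)=\sum_{l\ge1}c_l|1-e^{\ii l\xi}|^2$ with $c_l\ge0$ and $\sum c_l\le1$. By Parseval's identity,
\[
\|u\|_\Lambda^2=\sum_{l\ge1}c_l\sum_{j=0}^n\|u_{j+l}-u_j\|^2\le r^2\big(\|z\|_\Lambda^2+(n+1)\nu\big).
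\]
By the Cauchy-Schwarz inequality and $\sqrt{x(x+y)}\le x+y/2$,
\[
\sum_{j=0}^n\pair{u_j,(Dz)_j}\le\|u\|_\Lambda\|z\|_\Lambda\le r\|z\|_\Lambda^2+n\nu.
\]
Therefore
\[
\Sigma\ge\sum_\xi\Lambda(\xi)\Big(\cos\frac{\gamma(\pi-|\xi|)}2-r\Big)\|\hat z(\xi)\|^2-n\nu.
\]
The bracket is a concave function of $|\xi|\in[0,\pi]$, equal to $0$ at $0$ and to $1-r$ at $\pi$. So it is at least $(1-r)|\xi|/\pi$. Moreover $\Lambda(\xi)|\xi|\ge|1-e^{\ii\xi}|^{1+\gamma}\ge\frac12|1-e^{\ii\xi}|^2$. Using Parseval's identity once more,
\begin{equation}\label{eq:lower}
\Sigma\ge\frac{1-r}{2\pi}\sum_{j<n}\|z_{j+1}-z_j\|^2-n\nu.
\end{equation}

Finally, $E(t_j,t_{j+1})=\|z_{j+1}-z_j\|^2+2\beta_{j,j+1}$, and $\gamma\ge(1-r)/\pi$ because $1-\cos x\le x$. The claim follows from \eqref{eq:upper} and \eqref{eq:lower}.
\end{proof}

\begin{corollary}
Let $C$ lie in a Hilbert space and let $(\alpha_n)$ be nonincreasing. Suppose that $\phi$ is an $r$-contraction, or that $\phi$ has Rakotch modulus $\delta$ and $r=\max\{\frac12,1-\delta(\eps/13)\}$. Then {\rm(vB)} has at most
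\[
K=\Big\lfloor\Big(\frac{8b}{\eps\sqrt{1-r}}\Big)^{\pi/\arccos r}\Big\rfloor
\]
$\eps$-fluctuations, and $f^{(K)}(N)$ is a rate of metastability at accuracy $\eps$.
\end{corollary}

\begin{proof}
In the first case take $\nu=0$. In the second, Proposition \ref{prop:hilbert} applies with $\nu=(1-r^2)(\eps/13)^2/r^2$. In both cases $\nu\le(1-r)\eps^2/(8\pi)$. Given $k\ge1$ fluctuations, apply the proposition to their $2k$ endpoints. By \eqref{eq:E},
\[
k\eps^2\le\frac{4\pi b^2}{1-r}(2k)^{1-\gamma}+\frac{k\eps^2}2.
\]
Hence $(2k)^\gamma\le16\pi b^2/((1-r)\eps^2)$, which gives $k\le K$.
\end{proof}

\subsection{CAT(0) spaces}

Here we run the argument of Theorem \ref{thm:main} locally. The point is that each level can be made to cost a constant factor, rather than a factor of order $\eta_m^{-2}$.

\begin{proposition}\label{prop:cat}
Let $\phi$ be an $r$-contraction with $0<r<1$. Put
\[
\delta=1-r,\qquad\lambda=r(1+\delta/2)<1,\qquad L=\lceil144/(\delta\lambda)^2\rceil.
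\]
Let $(t_k)\subset(0,1]$ satisfy $t_{k+1}\le t_k/2$. Then for every $M\ge1$ there is $k<(3L)^M$ with $E(t_k,t_{k+1})\le36b^2\lambda^{2M-2}$.
\end{proposition}

\begin{proof}
Write $J_k=J_{t_k}$, $z_k=z_{t_k}$ and $g_k(u)=d(u,J_ku)^2$. By Lemma \ref{lem:vi}(ii), for $k<l$,
\begin{gather}
d(J_ku,J_lu)^2\le g_l(u)-g_k(u),\label{eq:a}\\
g_k(u)\le d(u,J_lu')^2+\tfrac12d(u,u')^2.\label{eq:b}
\end{gather}

\emph{Claim.} Let $i<k\le l<j$, $g_j(u)-g_i(u)\le R^2/4$ and $d(u,u'),d(u,u'')\le2R$. Then $d(u',J_lu'')^2-g_k(u')\le36R^2$.

Put $a=J_ku'$ and $c=J_lu''$. By \eqref{eq:a}, the points $J_iu,\dots,J_ju$ are within $R/2$ of each other. So $d(c,J_ju)\le5R/2$ and $d(a,c)\le9R/2$. By \eqref{eq:b}, $d(u,a)^2\ge g_i(u)-2R^2$. By (Q) and \eqref{eq:b},
\[
d(u,c)^2-g_j(u)\le d(u'',c)^2-d(u'',J_ju)^2+10R^2\le12R^2.
\]
Thus $d(u,c)^2-d(u,a)^2\le15R^2$. Changing the base point from $u$ to $u'$ by (Q) adds at most $18R^2$. This proves the claim.

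Put $R_m=b\lambda^m$. By induction on $m<M$ we find $u\in C$ and an interval $[i,j]\subseteq[0,(3L)^M]$ of length $(3L)^{M-m}$ such that
\[
d(\phi z_k,u)\le R_m\quad(i\le k\le j),\qquad g_j(u)-g_i(u)\le36R_m^2/\lambda^2.
\]
For $m=0$ any $u$ will do. Given these data for $m$, cut $[i,j]$ into $L$ pieces of length $3(3L)^{M-m-1}$. One piece $[i',j']$ satisfies
\[
g_{j'}(u)-g_{i'}(u)\le(\delta R_m/2)^2\le R_m^2/4.
\]

If $m<M-1$, put $u'=\phi(J_{i'}u)$. For $k\in[i',j']$ we have
\[
d(z_k,J_{i'}u)\le d(J_k\phi z_k,J_ku)+d(J_ku,J_{i'}u)\le(1+\delta/2)R_m.
\]
Hence $d(\phi z_k,u')\le R_{m+1}$, and so $d(u,u')\le2R_m$. The claim with $u''=u'$ shows that $u'$ and the interval $[i'+1,\,i'+1+(3L)^{M-m-1}]$ are as required for $m+1$.

If $m=M-1$, the piece has length $3$. Apply the claim with $k=i'+1$, $l=k+1$, $u'=\phi z_k$ and $u''=\phi z_l$. It gives $E(t_k,t_{k+1})\le36R_{M-1}^2$.
\end{proof}

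\subsection{Rates for both schemes}

Let $\phi$ be an $r$-contraction, $\delta=1-r$, $0<\eps\le b$, and $0<\alpha_n\to0$. For (vH) assume also that $d(x_n,Tx_n)\to0$; see Remark \ref{rem:reg}. Put
\[
\kappa=\frac{\delta\eps^2}{32},\qquad t(m)=2^{-m}\,\frac\kappa{2b^2}\,\min_{k\le m}\alpha_k.
\]
Choose a nondecreasing $P$ with $P(m)>m$ such that for all $n\ge P(m)$,
\[
\alpha_n\le t(m)\quad\text{for (vB)},\qquad\alpha_nb^2\le\kappa\ \text{ and }\ 4b\,d(x_n,Tx_n)\le\kappa\,t(m)\quad\text{for (vH)}.
\]
Let $h=P$ for (vB), and $h(m)=\tau(\delta^{-1}\ln(8b^2/\eps^2),P(m))$ for (vH).

Comparing Halpern iterates with the Browder path is an idea of Shioji and Takahashi \cite{ST}, made quantitative in \cite{KL}. By working with $E$ we avoid having to control the path to accuracy $\eps^2$.

\begin{theorem}\label{thm:rates}
The function $(h\circ f)^{(K-1)}(h(N))$ is a rate of metastability for $(x_n)$ at accuracy $\eps$, where
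\begin{enumerate}
\item[(i)] $K=\big\lceil(21b/(\delta\eps))^{\pi/\arccos r}\big\rceil$ in Hilbert spaces;
\item[(ii)] $K=(3L)^M$ with $M=1+\lceil\ln(6b/\sqrt\kappa)/\ln(1/\lambda)\rceil$ in {\rm CAT(0)} spaces, for $r>0$ and $\lambda,L$ as in Proposition \ref{prop:cat}.
\end{enumerate}
In (ii), $K=O_r((b/\eps)^{p'})$ with $p'=2+2\ln(21/\delta)/\ln(1/\lambda)$.
\end{theorem}

\begin{proof}
The last assertion follows from $3L\le(21/(\delta\lambda))^2$.

Put $m_0=N$, $m_{k+1}=f(h(m_k))>m_k$ and $t_k=t(m_k)$. Then $t_{k+1}\le t_k/2$. There is $k<K$ with $E(t_k,t_{k+1})\le\kappa$. In case (ii) this is Proposition \ref{prop:cat}. In case (i) it follows from Proposition \ref{prop:hilbert} with $\nu=0$, because $4\pi b^2K^{-\gamma}/\delta\le\kappa$.

Write $t=t_k$, $s=t_{k+1}$, $z=z_t$ and $v=z_s$. Since $h(m_k)=(h\circ f)^{(k)}(h(N))$, it suffices to prove that $d(x_n,v)\le\eps/2$ for all $n\in[h(m_k),m_{k+1}]$.

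For every $x\in C$ we have $2d(\phi x,\phi z)d(x,v)\le d(x,z)^2+r^2d(x,v)^2$. Together with (Q) this gives
\begin{equation}\label{eq:key}
d(\phi x,v)^2-d(\phi x,x)^2\le E(t,s)-[\phi z;z,x]+r^2d(x,v)^2.
\end{equation}

For (vB), take $x=x_n=z_{\alpha_n}$, where $s<\alpha_n\le t$. By \eqref{eq:E}, the left side of \eqref{eq:key} is at least $d(x,v)^2$, and $[\phi z;z,x]\ge0$. Hence $(1-r^2)d(x_n,v)^2\le\kappa$, which suffices.

For (vH), let $n\in[P(m_k),m_{k+1}]$, $x=x_n$ and $\alpha=\alpha_n$. Since $d(v,Tv)\le sb$ and all distances are at most $b$,
\begin{gather*}
d(Tx,v)^2\le d(x,v)^2+2b^2s,\\
(1-\alpha)d(Tx,\phi x)^2\ge d(x,\phi x)^2-2b\,d(x,Tx)-\alpha b^2.
\end{gather*}
Insert these into (CN), and then use \eqref{eq:key} and Lemma \ref{lem:vi}(i). We obtain
\begin{align*}
d(x_{n+1},v)^2&\le(1-\alpha)d(Tx,v)^2+\alpha\big(d(\phi x,v)^2-(1-\alpha)d(Tx,\phi x)^2\big)\\
&\le\big(1-(1-r^2)\alpha\big)d(x,v)^2+\alpha\Big(E(t,s)+\frac{4b\,d(x,Tx)}t+\alpha b^2+\frac{2b^2s}\alpha\Big).
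\end{align*}
Each of the four terms in the last bracket is at most $\kappa$. Thus
\[
d(x_{n+1},v)^2\le(1-\delta\alpha_n)d(x_n,v)^2+\delta\alpha_n\,\eps^2/8.
\]
By Lemma \ref{lem:rec}, $d(x_n,v)^2\le\eps^2/8+\eps^2/8$ for $n\in[h(m_k),m_{k+1}]$.
\end{proof}

\begin{remark}\label{rem:reg}
For (vH), the numbers $a_k=d(x_k,x_{k-1})$ satisfy, by (W2) and (W4),
\[
a_{k+1}\le(1-\delta\alpha_k)a_k+b|\alpha_k-\alpha_{k-1}|,\qquad d(x_k,Tx_k)\le a_{k+1}+b\alpha_k.
\]
So Lemma \ref{lem:rec} gives a rate for $d(x_n,Tx_n)\to0$ from one for $|\alpha_k-\alpha_{k-1}|/\alpha_k\to0$. In particular, for $\alpha_n=1/(n+1)$ the function $h$ can be chosen to depend only on $b$, $r$ and $\eps$.
\end{remark}

\begin{remark}
If $\phi$ is constant, then $\sum_kE(t_k,t_{k+1})\le b^2$. The proof then works with $K=\lceil32b^2/\eps^2\rceil$ in every {\rm CAT(0)} space. Even this case improves on the recent Hilbert space rates of \cite{DL}, which for the Halpern iteration use on the order of $\eps^{-4}$ iterations.
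\end{remark}

\subsection{The exponent is sharp}

Fix $\alpha_n=1/(n+1)$ and one of the two schemes. Let $\mathcal H(r)$ be the class of viscosity sequences with $C$ a convex subset of a Hilbert space, $\operatorname{diam}C\le b$, $S_n\equiv T$, and $\phi$ an $r$-contraction. We use the following case of Xu's results \cite[Theorems 4.1 and 4.2]{Xu}: if $C$ is closed and $\Fix T\ne\emptyset$, then both (vB) and (vH) converge to the unique fixed point of $P_{\Fix T}\circ\phi$. Here $P$ denotes the metric projection.

\begin{theorem}\label{thm:sharp}
Let $0\le r<1$, $0<\eps\le b$ and $p=\pi/\arccos r$. For both schemes,
\[
\left\lfloor\Big(\frac b{6\eps}\Big)^p\right\rfloor\le\itn_\eps(\mathcal H(r))\le\Big(\frac{21\,b}{(1-r)\eps}\Big)^p.
\]
The lower bound holds already for linear self-adjoint $T$ on Euclidean balls.
\end{theorem}

\begin{proof}
The upper bound is Theorem \ref{thm:rates}(i) together with Remark \ref{rem:reg}. For the lower bound let $n=\lfloor(b/6\eps)^p\rfloor$, and assume $n\ge1$.

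\emph{The space.} Put $\vartheta=(1-\gamma)\pi/2$, so that $\sin\vartheta=r$. Write $(1-\zeta)^{1-\gamma}=\sum_{k\ge0}c_k\zeta^k$, and let $c_k=0$ for $k<0$. On $\R^n$, with basis $e_0,\dots,e_{n-1}$, define a bilinear form by $\mathfrak m(e_j,e_l)=c_{j-l}$. Its sesquilinear extension to $\mathbb C^n$ satisfies
\[
\mathfrak m(x,x)=\frac1{2\pi}\int_{-\pi}^\pi(1-e^{\ii\xi})^{1-\gamma}\Big|\sum_jx_je^{-\ii j\xi}\Big|^2d\xi.
\]
For $\xi\ne0$ the weight is nonzero and its argument lies in $[-\vartheta,\vartheta]$. Hence the symmetric part of $\mathfrak m$ is an inner product $\pair{\cdot,\cdot}$, which we use from now on. Moreover $\mathfrak m(x,y)=\pair{(I+Z)x,y}$, where $Z$ is skew-adjoint and $|\pair{Zx,x}|\le\tan\vartheta\,\|x\|^2$ on $\mathbb C^n$. As $Z$ is normal, $\|Z\|\le\tan\vartheta$. The operator $B=\cos^2\vartheta\,(I+Z)$ therefore satisfies $\|B\|\le1$ and, for real $x$,
\[
\|(I-B)x\|^2=\sin^4\vartheta\,\|x\|^2+\cos^4\vartheta\,\|Zx\|^2\le r^2\|x\|^2.
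\]

\emph{The contraction.} For $0\le k\le n$ put $v_k=\sum_{j\ge k}e_j$ and $V_k=\operatorname{span}\{e_j:j\ge k\}$. Then $v_n=0$ and $\|v_k-v_{k+1}\|=1$. For $m=l-k>0$,
\[
\|v_k-v_l\|^2=\sum_{j<m}(m-j)c_j.
\]
This is the coefficient of $\zeta^{m-1}$ in $(1-\zeta)^{-1-\gamma}$, so by \eqref{eq:binom} it is at most $2n^\gamma$.

Let $\phi_0(x)=x-B(x-v_0)$, which is an $r$-contraction. The ball $C$ with centre $0$ and radius $2\sqrt2\,n^{1/p}$ contains all $v_k$ and all $\phi_0v_k$. Put $\phi=P_C\circ\phi_0$. Since $\pair{Be_j,e_l}=0$ for $j<l$, the vector $\phi v_k-v_k=B(e_0+\dots+e_{k-1})$ is orthogonal to $V_k$. Hence
\begin{equation}\label{eq:fix}
v_k=P_{V_k\cap C}(\phi v_k).
\end{equation}
Now rescale the norm so that $\operatorname{diam}C=b$. Then
\[
\|v_k-v_{k+1}\|=\frac b{4\sqrt2\,n^{1/p}}>\eps.
\]

\emph{The mapping $T$.} For numbers $0<\mu_l\le2^{-l}$ put
\[
T_k=I-\sum_{l=1}^k\mu_l(I-P_{V_l})\qquad(0\le k\le n).
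\]
This is a convex combination of orthogonal projections. So it is nonexpansive, maps $C$ into itself, and has fixed point set $V_k\cap C$ in $C$. By \eqref{eq:fix} and Xu's theorem, the viscosity sequence of $T_k$ converges to $v_k$; for (vH) we always start at $x_0=0$.

Each term of the viscosity sequence depends continuously on $T$, in the uniform distance $\Delta$ on $C$. For (vB), the $j$-th term changes by at most $\Delta/((1-r)\alpha_j)$. For (vH), it changes by at most $j\Delta$, by induction.

Let $h$ be a counterfunction and $\eta=\frac12(\|v_0-v_1\|-\eps)$. We choose $\mu_1,\dots,\mu_n$ in turn. Once $T_k$ is defined, pick $j_k$ beyond all indices chosen so far, and $i_{k+1}\ge h(j_k)$, such that the sequence of $T_k$ is at distance less than $\eta$ from $v_k$ at both indices. If $k<n$, take $\mu_{k+1}$ so small that the finitely many strict inequalities obtained so far remain true for $T_{k+1}$. For $T=T_n$, the pairs $(i_k,j_k)$, $1\le k\le n$, are $\eps$-fluctuations spaced as in Lemma \ref{lem:it}(ii).
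\end{proof}

\begin{remark}
For {\rm CAT(0)} spaces, Theorems \ref{thm:rates} and \ref{thm:sharp} place the optimal exponent between $p$ and $p'$. Both tend to $2$ as $r\to0$. As $r\to1$ we have $p\sim\pi/\sqrt{2\delta}$, whereas $p'=O(\delta^{-1}\ln(1/\delta))$. We do not know whether $p$ is the right exponent in all {\rm CAT(0)} spaces.
\end{remark}

\end{document}
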